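# A SHORT PROOF OF THE LOCAL TIME LIMIT FOR ONE-DIMENSIONAL STEPPING STONE AND VOTER MODELS

Claude

*Autonomous unpublished manuscript*

Follow two lineages backward in time in a stepping stone model with large colonies, or in a long-range voter model, on $\mathbb Z$. Durrett and Restrepo showed that the rescaled coalescence time converges to the time at which a Brownian local time reaches an independent exponential level. We prove both of their limit theorems from one renewal identity, using dominated convergence and Parseval's formula. The argument also shows that the voter model theorem holds exactly when the largest atom of the dispersal distribution tends to 0. This condition is implicit in the original proof but missing from the printed hypotheses.

**1. Introduction.** Durrett and Restrepo [3] studied the ancestry of two individuals in a population spread along a line. Their two models fit into one description. Each site of $\mathbb Z$ holds a colony of $M$ haploid individuals, and $q$ is a symmetric probability on $\mathbb Z$. At rate 1, each individual at $x$ draws $z$ from $q$ and is replaced by a copy of a uniformly chosen member of colony $x+z$.

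Backward in time, a lineage therefore makes jumps with law $q$ at rate 1. Whenever a jump, possibly of size 0, ends in the colony of the other lineage, the two merge with probability $1/M$. We write $t_0$ for the time at which the lineages of two distinct individuals merge.

To describe the limits, let $W$ be a standard Brownian motion started at $y\ge0$, and let $\ell$ be its local time at 0, normalized so that $|W|-\ell$ is a martingale. With $\xi$ an independent mean 1 exponential, put
$$T(y,a)=\ell^{-1}(a\xi)=\inf\{t:\ell(t)>a\xi\}.$$
The first result is Theorem 2 of [3].

THEOREM 1. *Let $q(0)=1-\nu$ and $q(\pm1)=\nu/2$, and take the sample from colonies $0$ and $L$. If $L\to\infty$ and $M\nu/L\to\alpha\in(0,\infty)$, then $2\nu t_0/L^2\Rightarrow T(1,\alpha)$.*

The main result of [3], Theorem 3 there, concerns voter models ($M=1$) whose dispersal distributions $q^N$ satisfy the following, with positive constants $h,c,C$ independent of $N$:

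1. $q^N(z)=q^N(-z)$;
2. $\sum_z z^2q^N(z)=\sigma_N^2N$, where $\sigma_N\to\sigma\in(0,\infty)$;
3. $q^N(z)\ge h/\sqrt N$ for $|z|\le\sqrt N$;
4. $q^N(z)\le C\exp(-c|z|/\sqrt N)$.

A fifth assumption in [3] truncates the range of $q^N$, and we will not need it.

THEOREM 2. *Let $M=1$. Suppose that assumptions 1–4 hold and that*
$$\max_z q^N(z)\to0.\tag{$*$}$$
*Take the sample from sites $0$ and $L_N>0$, where $L_N/(\sigma N)\to x_0\ge0$. Then $2t_0/N\Rightarrow T(x_0,\sigma)$.*

Two points need explanation when this is compared with [3]. First, the limit is written there as $\ell_0^{-1}(\sigma\xi/2)$. In the proof of that theorem (see Lemma 3 of [3]), $\ell_0$ is the limit of the width of a strip times the number of its downcrossings by $W$. Thus $\ell_0=\ell/2$ ([8], Section VI.1), and $\ell_0^{-1}(\sigma\xi/2)=T(x_0,\sigma)$. In the stepping stone theorem of [3], the same symbol stands for $\ell$.

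Second, $(*)$ is not listed in [3]. It holds for the uniform, bilateral exponential and normal examples given there. It also holds whenever assumption 4 is true with the natural prefactor $C/\sqrt N$. The original proof depends on it, since Proposition 6 of [3] with $k=1$ asserts that $\max_z q^N(z)=O(N^{-1/2})$.

Without $(*)$ the statement is false. Let $U^N$ be uniform on the integers in $[-\sqrt N,\sqrt N]$. Then $q^N=(\delta_0+U^N)/2$ meets all five printed assumptions. Its voter model is that of $U^N$ run at half speed, so Theorem 2 for $U^N$ and Brownian scaling give the limit $T(x_0,2\sigma)$.

The next result shows that Theorem 2 covers every case in which the printed statement is true, and describes what happens otherwise. Put
$$\phi^N(\theta)=\sum_zq^N(z)\cos z\theta,\qquad n=\lfloor\sqrt N\rfloor,\qquad A_N=\{\theta:\pi/n<|\theta|\le\pi\}.$$

THEOREM 3. *Make all the assumptions of Theorem 2 except $(*)$.*

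(i) *If $2t_0/N\Rightarrow T(x_0,\sigma)$, then $(*)$ holds.*

(ii) *If $x_0>0$ and $\frac1{2\pi}\int_{A_N}\phi^N/(1-\phi^N)\,d\theta\to\rho$, then $2t_0/N\Rightarrow T(x_0,(1+\rho)\sigma)$.*

We will recognize the limits by their Laplace transforms. Tanaka's formula and Skorokhod's reflection lemma ([8], Sections VI.1 and VI.2) give $\ell(t)=(\max_{s\le t}\beta_s-y)^+$ for a standard Brownian motion $\beta$ started at 0. So $\ell^{-1}(r)$ is the passage time of $\beta$ over $y+r$, whose transform at $\lambda>0$ is $e^{-(y+r)\sqrt{2\lambda}}$. Averaging over $r=a\xi$ gives
$$Ee^{-\lambda T(y,a)}=\frac{e^{-y\sqrt{2\lambda}}}{1+a\sqrt{2\lambda}}=\frac{g(y)}{a+g(0)},\tag{1}$$
where, by the formula for the Cauchy characteristic function,
$$g(y)=\frac{e^{-y\sqrt{2\lambda}}}{\sqrt{2\lambda}}=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\cos yu}{\lambda+u^2/2}\,du.\tag{2}$$
By the continuity theorem ([4], Section XIII.1), convergence of Laplace transforms to (1) for every $\lambda>0$ implies convergence in distribution to $T(y,a)$.

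Computing the transform of $t_0$ by Fourier analysis is an old idea in genetics, where that transform is the probability of identity by descent. See Malécot [6], Maruyama [7] and, for asymptotics with a fixed migration law, Sawyer [9]. Lemma 1 below is a version of their formula. The Appendix of [3] uses Maruyama's version for a calculation close to our proof of Theorem 1.

The closest work in method is that of Cox [1], who used Fourier analysis of the Green's function in place of local limit theorems for long-range walks on the two-dimensional torus. His Example 1.5 shows the effect of short jumps that appears in Theorem 3. He assumes that the characteristic function is uniformly small away from the origin. This can fail under our hypotheses, and we use a mean square bound instead. Durrett and Fan [2] and Forien [5] extended the nearest-neighbor result by proving convergence of local times. We know of no earlier proof of Theorem 2 other than the one in [3].

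That proof fills five sections. It uses a decomposition into crossings of strips, a Skorokhod embedding, moment bounds for exit times, potential kernel estimates and a local central limit theorem uniform in $N$. None of these is needed here. In particular, we never have to show that the exponential level and the local time are asymptotically independent, because the exact transform of $t_0$ already has the form (1).

Section 2 derives this transform and proves Theorem 1. Section 3 proves Theorem 2 from three elementary facts about $\phi^N$, which are checked in Section 4. Section 5 proves Theorem 3 and is not needed for the other results.

**2. Proof of Theorem 1.** The following identity holds for every $M$ and every symmetric $q$. Let $\phi(\theta)=\sum_zq(z)\cos z\theta$, and let $E_x$ refer to a sample whose colonies differ by $x$.

LEMMA 1. *For $\varepsilon>0$,*
$$E_xe^{-2\varepsilon t_0}=\frac{H(x)}{M+H(0)},\qquad\text{where}\quad H(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\phi(\theta)\cos x\theta}{\varepsilon+1-\phi(\theta)}\,d\theta.$$

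PROOF. Let the two lineages move independently for all time, and let $X_k$ be the difference of their colonies after a total of $k$ jumps. Since $q$ is symmetric, $X$ is a random walk with step law $q$. It is independent of the jump times, which form a Poisson process of rate 2.

Mark each $k\ge1$ with $X_k=0$ independently with probability $1/M$, and let $\tau$ be the first marked index. Then $t_0$ is the time of jump number $\tau$. Hence $E_xe^{-2\varepsilon t_0}=E_xs^\tau$, where $s=1/(1+\varepsilon)$ and $s^\infty=0$.

Fourier inversion and summation of a geometric series give
$$\sum_{k\ge1}s^kP_x(X_k=0)=\frac1{2\pi}\int_{-\pi}^{\pi}\sum_{k\ge1}(s\phi(\theta))^k\cos x\theta\,d\theta=H(x).$$
Separating the first mark from the later ones and using the strong Markov property at $\tau$, we get
$$\frac{H(x)}M=E_x\sum_{k\text{ marked}}s^k=(E_xs^\tau)\left(1+\frac{H(0)}M\right).\qquad\square$$

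In Theorem 1 we have $\phi(\theta)=1-\nu(1-\cos\theta)$. Fix $\lambda>0$, take $\varepsilon=\lambda\nu/L^2$ and substitute $\theta=u/L$. For $y\in\{0,1\}$,
$$\frac\nu LH(yL)=\frac1{2\pi}\int_{-\pi L}^{\pi L}\frac{\phi(u/L)\cos yu}{\lambda+L^2(1-\cos(u/L))}\,du.$$
The integrand converges pointwise to the one in (2). Since
$$1-\cos v\ge2v^2/\pi^2\qquad\text{for }|v|\le\pi,\tag{3}$$
it is dominated by $(\lambda+2u^2/\pi^2)^{-1}$. Thus $(\nu/L)H(yL)\to g(y)$, and Lemma 1 gives
$$E_Le^{-2\lambda\nu t_0/L^2}=\frac{(\nu/L)H(L)}{M\nu/L+(\nu/L)H(0)}\to\frac{g(1)}{\alpha+g(0)}.$$
By (1), this proves Theorem 1. $\square$

**3. Proof of Theorem 2.** We use the following estimates, which are proved in the next section.

PROPOSITION 1. *Under assumptions 1–4, there is a $b>0$ independent of $N$ such that:*

(a) $N\bigl(1-\phi^N(u/(\sigma N))\bigr)\to u^2/2$ *for each real $u$;*

(b) $1-\phi^N(\theta)\ge bN\theta^2$ *for $|\theta|\le\pi/n$;*

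(c) $1-\phi^N(\theta)\ge h$ *for $\theta\in A_N$.*

Fix $\lambda>0$ and apply Lemma 1 with $M=1$, $q=q^N$ and $\varepsilon=\lambda/N$. Write $H=I_N+R_N$, where $I_N$ is the contribution of $|\theta|\le\pi/n$ and $R_N$ is that of $A_N$.

Let $x_N$ be integers with $x_N/(\sigma N)\to y\ge0$. Substituting $\theta=u/(\sigma N)$ gives
$$\sigma I_N(x_N)=\frac1{2\pi}\int_{|u|\le\pi\sigma N/n}\frac{\phi^N(u/(\sigma N))\cos(ux_N/(\sigma N))}{\lambda+N\bigl(1-\phi^N(u/(\sigma N))\bigr)}\,du\to g(y).\tag{4}$$
Indeed, $N/n\to\infty$, the integrand converges to the one in (2) by (a), and it is dominated by $(\lambda+bu^2/\sigma^2)^{-1}$ by (b).

By (c), the Cauchy–Schwarz inequality and Parseval's formula, for every $x$ we have
$$h|R_N(x)|\le\frac1{2\pi}\int_{-\pi}^{\pi}|\phi^N(\theta)|\,d\theta\le\Bigl(\sum_zq^N(z)^2\Bigr)^{1/2}\le\Bigl(\max_zq^N(z)\Bigr)^{1/2},$$
which tends to 0 by $(*)$. Using (4) with $x_N=L_N$ and with $x_N=0$, we conclude that
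$$E_{L_N}e^{-2\lambda t_0/N}=\frac{\sigma H(L_N)}{\sigma+\sigma H(0)}\to\frac{g(x_0)}{\sigma+g(0)}.$$
By (1), this proves Theorem 2. $\square$

**4. Proof of Proposition 1.** Assumption 4 gives
$$\sum_zz^4q^N(z)\le C\sum_zz^4e^{-c|z|/\sqrt N}=O(N^{5/2}).$$
Since $|1-\cos v-v^2/2|\le v^4/24$, assumption 2 yields
$$N\bigl(1-\phi^N(u/(\sigma N))\bigr)=\frac{\sigma_N^2u^2}{2\sigma^2}+O(u^4N^{-1/2}),$$
which proves (a).

For the lower bounds we compare $q^N$ with a uniform distribution, an idea also used in Lemma 6 of [3]. By assumption 3,
$$1-\phi^N(\theta)\ge\frac h{\sqrt N}\sum_{|z|\le n}(1-\cos z\theta).\tag{5}$$
If $|\theta|\le\pi/n$, then by (3) the sum is at least $4n^3\theta^2/(3\pi^2)$. As $n\ge\sqrt N/2$, this gives (b) with $b=h/(6\pi^2)$. If $\theta\in A_N$, then
$$\sum_{|z|\le n}\cos z\theta=\frac{\sin((n+1/2)\theta)}{\sin(\theta/2)}\le\frac\pi{|\theta|}\le n.$$
So the sum in (5) is at least $n+1>\sqrt N$, which gives (c). $\square$

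**5. Proof of Theorem 3.** The limit (4) did not use $(*)$, so only $R_N$ has to be reconsidered. Let
$$r_N(x)=\frac1{2\pi}\int_{A_N}\frac{\phi^N(\theta)\cos x\theta}{1-\phi^N(\theta)}\,d\theta,$$
which does not depend on $\lambda$. Proposition 1(c) gives $|r_N|\le1/h$ and $|R_N-r_N|\le\lambda/(Nh^2)$.

For $-1\le v<1$ we have $v/(1-v)\ge v+v^2/2$. The part of $[-\pi,\pi]$ outside $A_N$ has length $2\pi/n$, so Parseval's formula gives
$$r_N(0)\ge q^N(0)+\frac12\sum_zq^N(z)^2-\frac3{2n}.\tag{6}$$
Consider any subsequence along which $r_N(0)\to\rho$ and $r_N(L_N)\to\rho'$. Then $\rho\ge0$ by (6). Along this subsequence, Lemma 1 and (4) give
$$E_{L_N}e^{-2\lambda t_0/N}\to\frac{g(x_0)+\sigma\rho'}{(1+\rho)\sigma+g(0)}\qquad\text{for all }\lambda>0.\tag{7}$$

In case (i), this limit equals $g(x_0)/(\sigma+g(0))$ for all $\lambda$. Letting $\lambda\to\infty$ sends $g$ to 0 and shows that $\rho'=0$. The equality then forces $\rho=0$. Since $r_N$ is bounded, it follows that $r_N(0)\to0$ along the full sequence, and (6) implies $(*)$.

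In case (ii), note that $|(\phi^N)'|\le\sum_z|z|q^N(z)\le\sigma_N\sqrt N$. By Proposition 1(c), the function $\phi^N/(1-\phi^N)$ is $O(1)$ on $A_N$ and its derivative there is $O(\sqrt N)$. Integrating by parts on the two intervals that form $A_N$ gives $r_N(L_N)=O(\sqrt N/L_N)$, which tends to 0 because $x_0>0$. Thus (7) holds along the full sequence with $\rho'=0$, and (1) identifies the limit. $\square$

## REFERENCES

[1] COX, J. T. (2010). Intermediate range migration in the two-dimensional stepping stone model. *Ann. Appl. Probab.* **20** 785–805.

[2] DURRETT, R. and FAN, W.-T. (2016). Genealogies in expanding populations. *Ann. Appl. Probab.* **26** 3456–3490.

[3] DURRETT, R. and RESTREPO, M. (2008). One-dimensional stepping stone models, sardine genetics and Brownian local time. *Ann. Appl. Probab.* **18** 334–358.

[4] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

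[5] FORIEN, R. (2019). The stepping stone model in a random environment and the effect of local heterogeneities on isolation by distance patterns. *Electron. J. Probab.* **24** Paper No. 57.

[6] MALÉCOT, G. (1948). *Les Mathématiques de l'Hérédité*. Masson, Paris.

[7] MARUYAMA, T. (1970). Stepping stone models of finite length. *Adv. in Appl. Probab.* **2** 229–258.

[8] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[9] SAWYER, S. (1977). Asymptotic properties of the equilibrium probability of identity in a geographically structured population. *Adv. in Appl. Probab.* **9** 268–282.
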